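\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A direct proof of isoperimetric rigidity\\ in negative effective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mai proved that equality in the sharp isoperimetric inequality under $\Ric_N\ge K>0$, $N<-1$, forces the manifold to be a warped product with warping function $\cosh(\sqrt{K/(1-N)}\,t)$, and the optimal sets to be half-spaces. We give a short proof which uses no needle decomposition, no regularity theory for isoperimetric boundaries and no spectral rigidity. The signed distance from an optimal set is shown to solve an elliptic equation on the whole manifold, and Bochner's formula then gives the splitting. The argument works for all $N<1$ and also proves the inequality itself.
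\end{abstract}

\section{Introduction}

A positive lower bound on the Ricci curvature gives a sharp lower bound on the boundary measure of a set of given volume fraction. This is the L\'evy--Gromov inequality \cite{Gr}. Its counterpart for weighted manifolds with $\Ric_\infty\ge K>0$ is due to Bakry and Ledoux \cite{BL}. Equality in such inequalities determines the structure of the space: it produces a Gaussian factor when the effective dimension $N$ is infinite (Morgan \cite[Theorem 18.7]{Mor}), and a spherical suspension when $1<N<\infty$ (Cavalletti--Mondino \cite{CM}).

For $\Ric_N\ge K>0$ with $N<1$, the sharp inequality was found by Milman \cite{Mil}. The model is the real line with density proportional to $\cosh^{N-1}(\sqrt{\sigma}t)$, where $\sigma=K/(1-N)$. Mai \cite{Mai2} settled the equality case for $N<-1$: the manifold is a warped product $\mathbb{R}\times_{\cosh(\sqrt{\sigma}t)}\Sigma$, and each optimal set is a half-space.

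Mai's proof, the only one we know of, starts from Klartag's needle decomposition \cite{Kl}. The needles are identified by a one-dimensional equality analysis, which includes a comparison with the model profiles of finite diameter. They are aligned by means of the regularity theory for isoperimetric boundaries. This yields a first eigenfunction, to which the rigidity theorem for the spectral gap \cite{Mai1} is applied. The Heintze--Karcher method of \cite{Mor,Mil} also depends on the regularity theory. The recent method of Lu, Wang, Wang, Xia and Zhang \cite{LWWXZ} avoids that theory, but their theorems assume a lower bound on $\Ric$ or $\Ric_\infty$.

Here we prove Mai's theorem, for all $N<1$, by working directly with the distance function (Theorem \ref{th:main}). Let $E$ minimize the difference between the perimeter and the model profile. The second variation of length gives an upper bound for the Laplacian of the distance from $E$. A single explicit test function shows that this bound is an equality. The same holds for the complement of $E$, and the two boundary terms cancel. Thus the signed distance solves an elliptic equation across $\partial E$, so it is smooth, and Bochner's formula applies. Besides these two classical formulas, we use only basic properties of functions of bounded variation and of linear elliptic equations.

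The techniques have a history. Bounding the Laplacian of the distance from a minimizer by a touching argument, without knowing that its boundary is smooth, goes back to Caffarelli--C\'ordoba \cite{CC}, and Petrunin \cite{Pe} proposed it as a route to the L\'evy--Gromov inequality. The work closest to ours is that of Mondino--Semola \cite{MS} and Antonelli--Pasqualetto--Pozzetta--Semola \cite{APPS1,APPS2}, who developed this method on non-collapsed RCD spaces; it is used in \cite{APPS2} to prove isoperimetric rigidity under nonnegative curvature. Section 3 is a smooth version of their comparison for $N<1$. The one-sided approximation in Lemma \ref{lem:boundary} is in the spirit of Chen--Torres--Ziemer \cite{CTZ}, and the last step follows the pattern of the Cheeger--Gromoll splitting theorem \cite{CG}. Our contribution is to adapt these ideas to $N<1$ and combine them into a short, complete argument. No result of the papers mentioned so far is used in the proof.

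Section 2 fixes notation and lists the standard facts we need. Section 3 proves the Laplacian comparison, and Section 4 turns it into an equation and deduces the theorem.

\section{Preliminaries}

\subsection{Weighted Riemannian manifolds}

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, and $m=e^{-\psi}\mathrm{vol}_g$ is a probability measure with $\psi\in C^\infty(M)$.

\begin{definition}[Weighted Ricci curvature]
For $v\in TM$ and $N<1$, put
\[
\Ric_\infty(v)=\Ric(v)+\Hess\psi(v,v),\qquad
\Ric_N(v)=\Ric_\infty(v)+\frac{d\psi(v)^2}{n-N}.
\]
The condition $\Ric_N\ge K$ means that $\Ric_N(v)\ge K|v|^2$ for all $v$.
\end{definition}

We write $\dv_mX=\dv X-d\psi(X)$ and $\Delta_m=\dv_m\nabla$. Bochner's formula reads
\begin{equation}\label{eq:bochner}
\tfrac12\Delta_m|\nabla u|^2=|\Hess u|^2+\langle\nabla\Delta_mu,\nabla u\rangle+\Ric_\infty(\nabla u).
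\end{equation}
Where $\nabla\eta\ne0$, the level sets of a smooth function $\eta$ have weighted mean curvature $H_\eta=\dv_m(\nabla\eta/|\nabla\eta|)$. At a point where $\nu=\nabla\eta$ has unit length,
\begin{equation}\label{eq:H}
H_\eta=\Delta_m\eta-\Hess\eta(\nu,\nu)=\operatorname{tr}_{\nu^\perp}\Hess\eta-d\psi(\nu).
\end{equation}

We use interior elliptic regularity, and the fact that viscosity supersolutions of a linear equation are distributional supersolutions (\cite{Is}, applied in charts).

\begin{lemma}[Ishii]\label{lem:ishii}
Let $\rho$ and $F$ be continuous on an open set $\Omega\subset M$. Suppose that $\Delta_m\xi(x)\le F(x)$ whenever $x\in\Omega$ and $\xi$ is a smooth function with $\xi\le\rho$ near $x$ and $\xi(x)=\rho(x)$. Then $\Delta_m\rho\le F$ in $\Omega$ in the sense of distributions.
\end{lemma}

\subsection{Isoperimetric profiles}

For a Borel set $A$ with $\epsilon$-neighborhood $A^\epsilon$, and for $\theta\in(0,1)$, let
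\[
m^+(A)=\liminf_{\epsilon\downarrow0}\frac{m(A^\epsilon)-m(A)}{\epsilon},\qquad
I_M(\theta)=\inf\{m^+(A):m(A)=\theta\}.
\]
Given $K>0$ and $N<1$, put $\sigma=K/(1-N)$. Let $\varphi$ be the probability density on $\mathbb{R}$ proportional to $\cosh^{N-1}(\sqrt{\sigma}t)$, and let $\Phi(t)=\int_{-\infty}^t\varphi$. The model profile is $I_{K,N}=\varphi\circ\Phi^{-1}$.

Replacing $g$ by $\sigma g$, with $m$ fixed, reduces everything to $\sigma=1$. So, except in the statement of Theorem \ref{th:main}, we assume
\[
\Ric_N\ge K=1-N,
\]
and we write
\[
I=I_{K,N},\qquad h(t)=\frac{\varphi'(t)}{\varphi(t)}=(N-1)\tanh t.
\]
With $I(0)=I(1)=0$, the function $I$ is continuous on $[0,1]$ and satisfies $I(1-\theta)=I(\theta)$ and $I'(\Phi(t))=h(t)$.

We use the curvature bound in the following form. For a unit vector $v$, $p=d\psi(v)$ and any $t\in\mathbb{R}$,
\begin{equation}\label{eq:square}
\Ric_\infty(v)+h'(t)+\frac{(h(t)+p)^2}{n-1}
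\ge\frac{(1-N)\big(p-(n-N)\tanh t\big)^2}{(n-1)(n-N)}\ge0.
\end{equation}
Indeed, since $h'=(N-1)(1-\tanh^2t)$, expanding the squares shows that the first expression minus the second is $\Ric_N(v)-(1-N)$. This is the Cauchy--Schwarz step of \cite[\S2]{Mil} with its remainder kept.

\subsection{Sets of finite perimeter}

For $f\in L^1(m)$ and $U$ open, $|Df|(U)$ is the supremum of $\int f\dv_mX\,dm$ over smooth vector fields $X$ with compact support in $U$ and $|X|\le1$. If $|Df|(M)<\infty$, this defines a Borel measure, equal to $|\nabla f|\,m$ when $f$ is Lipschitz. For a Borel set $E$ we put $P_E=|D1_E|$ and $P(E)=P_E(M)$. These are unchanged if $E$ is modified on a null set or replaced by its complement.

By a coordinate ball we mean a Euclidean ball whose closure lies in a chart. The following facts are standard; the Euclidean proofs in \cite[Chapter 3]{AFP} carry over by means of charts. All functions in them have finite variation, and $P(E)<\infty$.

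\begin{enumerate}[(a)]
\item \emph{Semicontinuity and compactness.} If $f_j\to f$ in $L^1$, then $\int\chi\,d|Df|\le\liminf_j\int\chi\,d|Df_j|$ for continuous $\chi\ge0$. Since $m$ is finite, any sequence of sets with bounded perimeters has a subsequence whose indicators converge in $L^1(m)$.
\item \emph{Coarea formula and product rule.} We have $|Df|(M)=\int_{\mathbb{R}}P(\{f>s\})\,ds$. For bounded Lipschitz $\zeta\ge0$,
\[
|D(\zeta1_E)|(M)\le\int\zeta\,dP_E+\int_E|\nabla\zeta|\,dm.
\]
\item \emph{Divergence theorem.} For Lipschitz $X$ with compact support, $\int_E\dv_mX\,dm\le\int|X|\,dP_E$.
\item \emph{Local Sobolev inequality.} If $f$ is supported in a coordinate ball $U$, then $\|f\|_{L^{n/(n-1)}(m)}\le C_U|Df|(M)$.
\item \emph{Mollification.} In a coordinate ball $U$, the standard mollifications $f_\epsilon$ of $1_E$ satisfy $\int\chi|\nabla f_\epsilon|\,dm\to\int\chi\,dP_E$ for $0\le\chi\in C_c(U)$. (Jensen's inequality gives the upper bound, and (a) the lower bound.)
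\end{enumerate}

If $m^+(A)<\infty$, the functions $(1-d(\cdot,A)/\epsilon)_+$ converge to $1_A$ in $L^1(m)$ and have variation at most $m(A^\epsilon\setminus A)/\epsilon$. Hence (a) gives
\begin{equation}\label{eq:mink}
P(A)\le m^+(A).
\end{equation}

\section{Laplacian comparison for extremal sets}

\begin{definition}[Extremal set]
The \emph{deficit} of a Borel set $F$ is
\[
\mathcal{D}(F)=P(F)-I(m(F)).
\]
A Borel set $E$ is \emph{extremal} if $0<m(E)<1$ and $E$ minimizes $\mathcal{D}$ among all Borel sets, of any measure.
\end{definition}

An extremal set satisfies $\mathcal{D}(E)\le\mathcal{D}(\emptyset)=0$, and its complement is also extremal. Fix an extremal set $E$, and write $\theta=m(E)=\Phi(a)$. We first record the effect of cutting a small piece off $E$.

\begin{lemma}\label{lem:cut}
For each $\lambda>h(a)$ there is $\delta>0$ such that
\begin{equation}\label{eq:cut}
\int\zeta\,dP_E\le\int_E(|\nabla\zeta|+\lambda\zeta)\,dm
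\end{equation}
for all bounded Lipschitz $\zeta\ge0$ with $m(\{\zeta>0\})\le\delta$.
\end{lemma}

\begin{proof}
Since $I'(\theta)=h(a)$, there is $\delta\in(0,\theta)$ with $I(\theta)-I(\theta-z)\le\lambda z$ for $0\le z\le\delta$. By homogeneity we may assume $\zeta\le1$. For $0<s<1$, minimality gives
\[
P(E)\le P(E\cap\{\zeta<s\})+\lambda\,m(E\cap\{\zeta\ge s\}).
\]
Now $E\cap\{\zeta<s\}=\{(1-\zeta)1_E>1-s\}$. Integrating in $s$ and using (b), we get
\[
P(E)\le\int(1-\zeta)\,dP_E+\int_E(|\nabla\zeta|+\lambda\zeta)\,dm.\qedhere
\]
\end{proof}

The classical density argument of De Giorgi now provides a closed representative of $E$.

\begin{lemma}[Density]\label{lem:density}
After a modification on a null set, $E$ is closed and has the following property. For every compact $Z\subset M$ there are $c,r_0>0$ such that $m(E\cap B_r(x))\ge cr^n$ for all $x\in E\cap Z$ and $0<r\le r_0$.
\end{lemma}

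\begin{proof}
Let $S$ be the support of $m|_E$. For $x\in S\cap Z$ put $V(r)=m(E\cap B_r(x))>0$. Take $\lambda=1-N$. If $r_0$ is small and $\zeta\ge0$ is Lipschitz and supported in $B_{r_0}(x)$, then (d), (b) and \eqref{eq:cut} give
\[
\|\zeta1_E\|_{L^{n/(n-1)}(m)}\le C\int_E(2|\nabla\zeta|+\lambda\zeta)\,dm,
\]
with $r_0$ and $C$ independent of $x\in S\cap Z$. Choose $\zeta=\min\{1,(r-d(x,\cdot))_+/\epsilon\}$ and let $\epsilon\downarrow0$. This yields $V^{(n-1)/n}\le C(2V'+\lambda V)$ for almost every $r<r_0$. Decrease $r_0$ so that $C\lambda\,m(B_{r_0}(x))^{1/n}\le1/2$ on $Z$. Then $(V^{1/n})'\ge1/(4nC)$ almost everywhere, and since $V$ is nondecreasing, $V(r)\ge(r/(4nC))^n$.

In particular, $E$ has density zero at no point of $S$, so $m(S\setminus E)=0$ by Lebesgue's density theorem. Also $m(E\setminus S)=0$, and we replace $E$ by $S$.
\end{proof}

From now on $E$ denotes this representative.

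\begin{lemma}[Touching from outside]\label{lem:touch}
Let $\eta$ be smooth near $y\in E$, with $\nabla\eta(y)\ne0$. If $\eta|_E$ has a local maximum at $y$, then $H_\eta(y)\le h(a)$.
\end{lemma}

\begin{proof}
Suppose $H_\eta(y)>\lambda>h(a)$, and take $\delta$ from Lemma \ref{lem:cut}. Replace $\eta$ by $\eta-\eta(y)-d(y,\cdot)^4$, which does not change $H_\eta(y)$. On a small ball $B=B_{3r}(y)$ with $m(B)\le\delta$, the field $X=\nabla\eta/|\nabla\eta|$ is smooth, $H_\eta>\lambda$, and $\eta\le-d(y,\cdot)^4$ at the points of $E$.

Let $\zeta=\chi\cdot(\eta+r^4)_+$, where $0\le\chi\in C_c^\infty(B)$ equals $1$ on $B_{2r}(y)$. Near $E\cap B$ we have $\zeta=(\eta+r^4)_+$, so $\langle\nabla\zeta,X\rangle=|\nabla\zeta|$ almost everywhere on $E\cap B$. By (c) and \eqref{eq:cut},
\[
\int_E(|\nabla\zeta|+H_\eta\zeta)\,dm=\int_E\dv_m(\zeta X)\,dm
\le\int\zeta\,dP_E\le\int_E(|\nabla\zeta|+\lambda\zeta)\,dm.
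\]
Hence $\zeta=0$ almost everywhere on $E$. As $\zeta(y)>0$, this contradicts Lemma \ref{lem:density}.
\end{proof}

Define
\[
\rho=a+d(\cdot,E).
\]
This function is $1$-Lipschitz, and $|\nabla\rho|=1$ almost everywhere on $M\setminus E$.

\begin{proposition}[Laplacian comparison]\label{pr:lap}
We have $\Delta_m\rho\le h(\rho)$ in $M\setminus E$ in the sense of distributions.
\end{proposition}

\begin{proof}
Let $x\notin E$, and let $\xi$ be smooth with $\xi\le\rho$ near $x$ and $\xi(x)=\rho(x)=:t$. By Lemma \ref{lem:ishii} it suffices to prove $\Delta_m\xi(x)\le h(t)$.

Let $y\in E$ be a point nearest to $x$, and let $\gamma$ be a unit speed geodesic with $\gamma(a)=y$ and $\gamma(t)=x$. Since $\rho(\gamma(s))\le s$ for all $s\ge a$, the function $\xi(\gamma(s))-s$ has a local maximum at $s=t$. Also $|\nabla\xi(x)|\le1$, because $\rho$ is $1$-Lipschitz. It follows that $\nabla\xi(x)=\dot\gamma(t)$ and $\Hess\xi(\dot\gamma(t),\dot\gamma(t))\le0$. Thus $\Delta_m\xi(x)\le H_\xi(x)$ by \eqref{eq:H}.

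We carry $\xi$ back to $y$. Put $p=(\psi\circ\gamma)'$, and let $J>0$ solve
\[
J'=\frac{h+p}{n-1}\,J,\qquad J(a)=1.
\]
(The resulting factor $e^{\psi/(n-1)}$ is familiar from Wylie's work \cite{Wy}.) For small $w\in T_yM$, with parallel extension $W$ along $\gamma$, set
\[
\gamma_w(s)=\exp_{\gamma(s)}\big(J(s)W(s)\big)\quad(a\le s\le t),\qquad
\eta(\exp_yw)=\xi(\gamma_w(t))-L(\gamma_w),
\]
where $L$ is length. Then $\eta$ is smooth near $y$ and $\eta(y)=a$. If $\exp_yw\in E$, then $\xi(\gamma_w(t))\le\rho(\gamma_w(t))\le a+L(\gamma_w)$. So $\eta|_E$ has a local maximum at $y$. The first variation of length gives $\nabla\eta(y)=\dot\gamma(a)$, and Lemma \ref{lem:touch} yields $H_\eta(y)\le h(a)$.

The curves $r\mapsto\gamma_{rw}(s)$ are geodesics. Hence, for unit $w\perp\dot\gamma(a)$, the second variation of length gives
\[
J(t)^2\Hess\xi(W(t),W(t))-\Hess\eta(w,w)
=\int_a^t\big(J'^2-J^2\sec(W,\dot\gamma)\big)\,ds.
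\]
Sum over an orthonormal basis of $\dot\gamma(a)^\perp$ and use \eqref{eq:H}:
\[
J(t)^2\big(H_\xi(x)+p(t)\big)-\big(H_\eta(y)+p(a)\big)
=\int_a^tJ^2\Big(\frac{(h+p)^2}{n-1}-\Ric(\dot\gamma)\Big)\,ds.
\]
From this subtract
\[
\big[J^2(h+p)\big]_a^t=\int_a^tJ^2\Big(\frac{2(h+p)^2}{n-1}+h'+p'\Big)\,ds.
\]
Since $p'=\Hess\psi(\dot\gamma,\dot\gamma)$, the result is
\begin{align*}
J(t)^2\big(H_\xi(x)-h(t)\big)
&=H_\eta(y)-h(a)\\
&\quad-\int_a^tJ^2\Big(\Ric_\infty(\dot\gamma)+h'+\frac{(h+p)^2}{n-1}\Big)\,ds.
\end{align*}
The right side is nonpositive by \eqref{eq:square}. Therefore $\Delta_m\xi(x)\le H_\xi(x)\le h(t)$.
\end{proof}

\section{Rigidity in negative effective dimension}

We keep the extremal set $E$ and the notation $\theta,a,\rho$. For bounded Lipschitz functions $\chi$ on $M$, consider the linear functional
\[
T_E(\chi)=\int\chi\,dP_E+\int_{M\setminus E}\big(\langle\nabla\chi,\nabla\rho\rangle+h(\rho)\chi\big)\,dm.
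\]
Proposition \ref{pr:lap} says that $T_E(\chi)\ge0$ if $\chi\ge0$ has compact support in $M\setminus E$. The perimeter term allows us to drop the condition on the support.

\begin{lemma}\label{lem:boundary}
We have $T_E(\chi)\ge0$ for every bounded Lipschitz $\chi\ge0$.
\end{lemma}

\begin{proof}
The measures $m$ and $P_E$ are finite and $h$ is bounded. Multiplying $\chi$ by $\min\{1,(R-d(x_0,\cdot))_+\}$ and letting $R\to\infty$, we may thus assume that $\chi$ has compact support. By a partition of unity, we may assume that this support lies in a coordinate ball $U$.

Let $f_\epsilon$ be the mollifications of $1_E$ in $U$. By Lemma \ref{lem:density} there is $\tau\in(0,1)$ such that $f_\epsilon>\tau$ on $E\cap\supp\chi$ for all small $\epsilon$. Put $w_\epsilon=(1-f_\epsilon/\tau)_+$. Then $\chi w_\epsilon$ has compact support in $M\setminus E$, and so
\begin{equation}\label{eq:approx}
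0\le T_E(\chi w_\epsilon)\le\int_{M\setminus E}w_\epsilon\big(\langle\nabla\chi,\nabla\rho\rangle+h(\rho)\chi\big)\,dm+\int\chi|\nabla w_\epsilon|\,dm.
\end{equation}
As $\epsilon\downarrow0$, we have $w_\epsilon\to1_{M\setminus E}$ and $(f_\epsilon-\tau)_+\to(1-\tau)1_E$ in $L^1(U)$. Moreover, $\tau|\nabla w_\epsilon|=|\nabla f_\epsilon|-|\nabla(f_\epsilon-\tau)_+|$ almost everywhere. Hence (e) and (a) give
\[
\tau\limsup_{\epsilon\downarrow0}\int\chi|\nabla w_\epsilon|\,dm
\le\int\chi\,dP_E-(1-\tau)\int\chi\,dP_E=\tau\int\chi\,dP_E.
\]
Now let $\epsilon\downarrow0$ in \eqref{eq:approx}.
\end{proof}

\begin{proposition}[Equation for the signed distance]\label{pr:equation}
If $E$ is extremal, then $\mathcal{D}(E)=0$, and $E=\{u\le a\}$ for a smooth function $u$ on $M$ with
\begin{equation}\label{eq:u}
|\nabla u|=1,\qquad\Delta_mu=h(u).
\end{equation}
\end{proposition}

\begin{proof}
The function $b=(1-\Phi)/\varphi$ is positive, satisfies $b'+hb=-1$, and tends to $1/(1-N)$ at $+\infty$. So it is bounded and Lipschitz on $[a,\infty)$. The measure $P_E$ is concentrated on the closed set $E$, where $\rho=a$. Since $1-\theta=b(a)I(\theta)$, we obtain
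\[
0\le T_E(b\circ\rho)=b(a)P(E)-(1-\theta)=b(a)\mathcal{D}(E)\le0.
\]
Thus $\mathcal{D}(E)=0$ and $T_E(b\circ\rho)=0$. If $\chi\in C_c^\infty(M)$, then $b\circ\rho\pm\epsilon\chi\ge0$ for small $\epsilon>0$, and Lemma \ref{lem:boundary} forces $T_E(\chi)=0$.

The same applies to the closed representative $E'$ of the extremal set $M\setminus E$, with $-a$ in place of $a$ and $\rho'=-a+d(\cdot,E')$ in place of $\rho$. The set $E\cap E'$ is null, and $E\cup E'=M$ because this union is closed and has full measure. Put
\[
u=a+d(\cdot,E)-d(\cdot,E').
\]
Then $E=\{u\le a\}$, $u=\rho$ on $M\setminus E$, and $u=-\rho'$ on $M\setminus E'$. Since $P_E=P_{E'}$ and $h$ is odd,
\[
0=T_E(\chi)-T_{E'}(\chi)=\int_M\big(\langle\nabla\chi,\nabla u\rangle+h(u)\chi\big)\,dm
\]
for all $\chi\in C_c^\infty(M)$. So the Lipschitz function $u$ solves $\Delta_mu=h(u)$ weakly on $M$, and it is smooth by elliptic regularity. The identity $|\nabla u|=1$ holds almost everywhere, hence everywhere.
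\end{proof}

We can now prove the main theorem. Its first assertion is Milman's inequality, and for $N<-1$ the rest is Mai's theorem \cite[Theorem 4.3]{Mai2}.

\begin{theorem}[Rigidity]\label{th:main}
Let $(M,g,m)$ be a complete connected weighted Riemannian manifold of dimension $n\ge2$ with $m(M)=1$. Suppose that $\Ric_N\ge K>0$ for some $N<1$, and put $\sigma=K/(1-N)$. Then $I_M\ge I_{K,N}$ on $(0,1)$. If equality holds at some $\theta_0\in(0,1)$, we have the following.
\begin{enumerate}[{\rm (i)}]
\item There is an isometry of $M$ onto a warped product $\mathbb{R}\times\Sigma$ under which
\[
g=dt^2+\cosh^2(\sqrt{\sigma}t)\,g_\Sigma,\qquad
m=\cosh^{N-1}(\sqrt{\sigma}t)\,dt\otimes m_\Sigma.
\]
Here $(\Sigma,g_\Sigma,m_\Sigma)$ is a complete connected weighted manifold of dimension $n-1$ with $\Ric_{N-1}\ge K(2-N)/(1-N)$.
\item For every Borel set $A$ with $0<m(A)<1$ and $m^+(A)=I_{K,N}(m(A))$, the isometry in {\rm (i)} can be chosen so that $A$ is a half-space $(-\infty,a]\times\Sigma$, up to a null set.
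\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $\sigma=1$. By (a) and the continuity of $I$, the deficit attains its minimum. If the minimum were negative, a minimizer would have measure in $(0,1)$ and would contradict Proposition \ref{pr:equation}. Hence $\min\mathcal{D}=0$, and $I_M\ge I$ by \eqref{eq:mink}.

(i) Take sets $A_j$ with $m(A_j)=\theta_0$ and $m^+(A_j)\to I(\theta_0)$. By \eqref{eq:mink} and (a), a subsequence converges to a set $E$ with $m(E)=\theta_0$ and $\mathcal{D}(E)\le0$. This set is extremal. Let $u$ be given by Proposition \ref{pr:equation}, and put $p=d\psi(\nabla u)$.

By \eqref{eq:u}, the tensor $\Hess u$ has $\nabla u$ in its kernel and has trace $h(u)+p$. Therefore \eqref{eq:bochner} becomes
\begin{align*}
0&=\Big|\Hess u-\frac{h(u)+p}{n-1}(g-du^2)\Big|^2\\
&\quad+\Big(\Ric_\infty(\nabla u)+h'(u)+\frac{(h(u)+p)^2}{n-1}\Big).
\end{align*}
By \eqref{eq:square}, both terms vanish, and
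\begin{equation}\label{eq:hess}
p=(n-N)\tanh u,\qquad\Hess u=\tanh u\,(g-du^2).
\end{equation}

The unit vector field $\nabla u$ is complete. Its flow identifies $M$ with $\mathbb{R}\times\Sigma$, where $\Sigma=u^{-1}(0)$, in such a way that $u=t$ and $g=dt^2+g_t$. In particular $\Sigma$ is connected, and it is complete because it is closed in $M$. Equations \eqref{eq:hess} now read $\partial_t\psi=(n-N)\tanh t$ and $\partial_tg_t=2\tanh t\,g_t$. Hence
\[
g_t=\cosh^2t\,g_\Sigma,\qquad\psi=\psi|_\Sigma+(n-N)\log\cosh t.
\]
This gives the formulas for $g$ and $m$, with $m_\Sigma=e^{-\psi|_\Sigma}\mathrm{vol}_{g_\Sigma}$.

The hypersurface $\Sigma$ is totally geodesic, and planes containing $\partial_t$ have sectional curvature $-1$. Since $(n-1)-(N-1)=n-N$, the Gauss equation gives
\[
\Ric^\Sigma_{N-1}(v)=\Ric_N(v)+1\ge2-N
\]
for unit $v\in T\Sigma$. Undoing the normalization multiplies this bound by $\sigma$.

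(ii) By \eqref{eq:mink} we have $\mathcal{D}(A)\le0$, so $A$ is extremal. The construction in (i), with $E=A$, gives a splitting in which $A=\{u\le a\}=(-\infty,a]\times\Sigma$ up to a null set.
\end{proof}

\begin{remark}
As in \cite{Mai2}, the splitting in (ii) depends on $A$, and this cannot be avoided. Give hyperbolic space the probability density proportional to $\cosh^{N-n}d(o,\cdot)$. Then $\Ric_N=1-N$, and every totally geodesic hyperplane through $o$ defines a splitting as in (i) whose half-spaces are optimal.
\end{remark}

\begin{remark}
The eigenfunction used in \cite{Mai2} is $\sinh u$, which belongs to $L^2(m)$ exactly when $N<-1$. The proof above integrates only bounded functions, which is why it also covers $-1\le N<1$.
\end{remark}

\end{document}
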